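\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fr}{\frac}
\newcommand{\pr}{\partial}
\newcommand{\x}{{\bf x}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\E}{{\cal E}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf BPS Monopoles from the Non-Compact Weyl Equation}
\vspace{12mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Doikou and Ioannidou obtained solutions of the generic {\it non-compact} Weyl equation, and left open the construction of the monopole fields and the verification of the Bogomolny equation. Both steps are carried out here, for every real spin $S>-\fr12$. The Weyl equation is first solved by an operator that is entire in the position $\x$. The inner product on the unit circle is then replaced by the invariant indefinite one. This change is needed: the Higgs field originally proposed at spin zero belongs to no spherically symmetric monopole. The new fields are bounded infinite matrices, given in closed form by Kummer functions, and they satisfy the Bogomolny equation. For non-integer $2S$ the magnetic charge is $2S+1$ and the regularized energy is $2\pi(2S+1)$; for $S=0$ the radial profiles are algebraic. The solutions are also extended to any finite number of masses.
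\end{abstract}
\end{titlepage}

\section{Introduction}

Few solutions of the Bogomolny equation
\be
D_i\Phi=-B_i,\qquad D_i\Phi=\pr_i\Phi+[A_i,\Phi],\qquad B_i=\tfrac12\,\ve_{ijk}F_{jk}, \label{Bog}
\ee
can be found by direct integration. The {\it inverse Nahm transform} \cite{Nahm} splits the problem in two. One starts from a solution of the Nahm equations $dT_i/ds=\fr12\ve_{ijk}[T_j,T_k]$, and then obtains $\Phi$ and $A_i$ as integrals over the normalizable solutions of a linear equation, the Weyl equation.

Spherically symmetric monopoles with minimal symmetry breaking come from the data $T_i=iJ_i/s$, where $[J_i,J_j]=i\ve_{ijk}J_k$ and $J^2=S(S+1)$. Their Weyl equation is\footnote{The signs are those of \cite{DI3}, where $\tau_i=2J_i$. The differential form displayed in \cite{DI4} corresponds to $\x\to-\x$.}
\be
\left(\fr{d}{ds}-\x\cdot\sg-\fr{J\cdot\sg}{s}\right)\vv(\x,s)=0. \label{Weyl}
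\ee
Throughout we put
\[
n=2S+1,\qquad b=n+1,\qquad r=|\x|.
\]
When the $J_i$ are $n\times n$ matrices one obtains $SU(n+1)$ monopoles \cite{DI,DI2}. These belong to the family found by Wilkinson and Bais \cite{WB} from the finite Toda chain; see also \cite{LS}, and \cite{BCGPS,CDLNY} for its treatment by the Nahm transform.

In \cite{DI3}, Doikou and Ioannidou replaced the matrices by the differential operators
\be
J_+=\fr{d}{d\xi}+\fr S\xi,\qquad J_-=-\xi^2\fr{d}{d\xi}+S\xi,\qquad J_3=-\xi\fr{d}{d\xi}, \label{rep}
\ee
with $J_\pm=J_1\pm iJ_2$. The Pauli matrices act in the same way on $\up=\eta^{-1/2}$ and $\dn=\eta^{1/2}$. Equation (\ref{Weyl}) is then called the {\it non-compact} Weyl equation. They solved it for $S=0$ and $\x=(0,0,r)$, proposed a Higgs field using the $L^2$ product on $|\xi|=1$, and conjectured that the Bogomolny equation holds. In \cite{DI4} they extended the solutions to generic $\x$ by a M\"obius transformation and gave formal expressions for the inner products. The gauge field, the Bogomolny equation, the energy and the charge were left open, and we know of no later treatment of them.

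Two other lines of work are related. The $SU(\infty)$ Nahm equations of \cite{Ward,GCP} concern large $S$ and its Moyal deformation, whereas here $S$ is finite. Toda equations with a continuous rank parameter, based on the algebras $\mathfrak{gl}(\lambda)$ \cite{Feigin}, were introduced by Brink and Vasiliev \cite{BV} in connection with higher spin theory. Our radial equations are of this type. Non-unitary representations of the rotation algebra have also been used for abelian monopoles of unquantized charge \cite{NA}.

In what follows the programme of \cite{DI3,DI4} is completed. In Section 2 we solve (\ref{Weyl}) for all complex $S$ with $n\neq0,-1,-2,\dots$, by a formula valid at every $\x$. For real $S>-\fr12$, Section 3 identifies the correct inner product, and Section 4 computes the fields and proves (\ref{Bog}). The charge and the energy are found in Section 5. Section 6 gives solutions with several masses. Appendix A treats spin zero and disproves the conjecture of \cite{DI3} in its original form. Appendix B contains the estimates used in Section 5.

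\section{The Generic Solution}

It is convenient to set $X=\xi^{-1/2}$, $Y=\xi^{1/2}$, and to regard a function of $\xi$ as a homogeneous function of $(X,Y)$ of degree $2S$. Then
\[
J_+=X\pr_Y,\qquad J_-=Y\pr_X,\qquad J_3=\tfrac12(X\pr_X-Y\pr_Y).
\]
The same operators in degree $n$, that is for spin $S+\fr12$, are denoted by $L_i$. On the monomials $e_k=X^kY^{n-1-k}=\xi^{S-k}$ and $\ve_j=X^jY^{n-j}$ one has
\begin{align}
J_+e_{j-1}&=(n-j)\,e_j,& J_-e_j&=j\,e_{j-1},& J_3e_j&=(j-S)\,e_j,\nonumber\\
L_+\ve_{j-1}&=(b-j)\,\ve_j,& L_-\ve_j&=j\,\ve_{j-1},& L_3\ve_j&=(j-\tfrac n2)\,\ve_j. \label{mon}
\end{align}
We also need the total spin $K_i=J_i+\fr12\sg_i$ and the map
\[
\iota f=(\pr_Xf)\,\up+(\pr_Yf)\,\dn,\qquad \iota\,\ve_j=j\,e_{j-1}\up+(n-j)\,e_j\dn .
\]

The M\"obius transformation of \cite{DI4} is, up to normalization, the linear substitution $U$ of the pairs $(X,Y)$ and $(\up,\dn)$ by the matrix $e^{-i\phi\sg_3/2}e^{-i\theta\sg_2/2}$. Here $\theta,\phi$ are the polar angles of $\hat\x=\x/r$, and branches of powers are chosen locally. This substitution commutes with $J\cdot\sg$ and with $\iota$, and
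\begin{gather}
U\sg_3U^{-1}=\hat\x\cdot\sg,\qquad UL_3U^{-1}=\hat\x\cdot L,\nonumber\\
U^{-1}dU=-iK_2\,d\theta-i(\cos\theta\,K_3-\sin\theta\,K_1)\,d\phi. \label{U}
\end{gather}

Let $M_a(t)=M(a,b,t)$ be the Kummer function, and let a prime denote $d/dt$. We use the standard relations \cite{AS}
\begin{gather}
tM_a'=a(M_{a+1}-M_a)=(b-a)M_{a-1}+(a-b+t)M_a, \label{K1}\\
(t^be^{-t}M_a')'=a\,t^{b-1}e^{-t}M_a,\qquad M_a(t)=e^tM_{b-a}(-t). \label{K2}
\end{gather}
For $\x=(0,0,r)$, substitute $\vv=s^Se^{-rs}(\alpha\,e_{j-1}\up+\beta\,e_j\dn)$ in (\ref{Weyl}). In the variable $t=2rs$ this gives
\[
t\alpha'=(t+j-n)\,\alpha+j\beta,\qquad t\beta'=(n-j)\,\alpha-j\beta .
\]
By (\ref{K1}), a solution for every complex $j$ is
\be
\vv_j=s^Se^{-rs}\Big[\,j\,M_{j+1}(2rs)\,e_{j-1}\up+(n-j)\,M_j(2rs)\,e_j\dn\Big]. \label{vj}
\ee
At $S=0$ these are the solutions of \cite{DI3}. At a generic point one takes $U\vv_j$, as in \cite{DI4}.

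The solutions $U\vv_j$ depend on the angles and have no limit at $\x=0$. To remove this defect introduce
\be
\Q(u,r)=e^{-r}M\Big(\fr b2+\fr ur,\,b,\,2r\Big)=e^{-r}\sum_{p\geq0}\fr{\prod_{q=0}^{p-1}\big(2u+(b+2q)r\big)}{(b)_p\,p!}. \label{Q}
\ee
The modulus of the product is at most $(4|u|)^p+(2|r|(|b|+2p))^p$, and $|(b)_p|\geq c\,2^{-p}p!$ for some $c>0$. Hence $\Q$ is entire, and $|\Q|\leq Ce^{C\sqrt{|u|}}$ for bounded $r$. By (\ref{K2}) it is even in $r$. Consequently
\[
{\cal C}=\fr{\Q_++\Q_-}{2},\qquad {\cal D}=\fr{\Q_+-\Q_-}{2r},\qquad\text{where}\quad \Q_\pm=\Q\big(su\pm\tfrac12sr,\ sr\big),
\]
are entire functions of $(u,r^2,s)$ with the same kind of growth in $u$.

{\it Let $n\neq0,-1,-2,\dots$, and let $f$ be holomorphic on a simply connected domain $\Omega\subset{\mathbb C}\setminus\{0\}$. Then
\be
\vv=s^S\Big[\,\iota\,{\cal C}+(\x\cdot\sg)\,\iota\,{\cal D}\,\Big]_{u=\x\cdot L,\ r^2=\x\cdot\x}\ f \label{gen}
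\ee
solves (\ref{Weyl}), and $s^{-S}\vv$ is holomorphic in $(\x,s,\xi)\in{\mathbb C}^3\times{\mathbb C}\times\Omega$. For fixed $\x$, every solution with $s^{-S}\vv$ holomorphic near $\{s=0\}\times\Omega$ arises from exactly one $f$.}

Consider first convergence. Cauchy's inequality on the circle $|u|=p^2$ bounds the coefficient of $u^p$ in ${\cal C}$ and ${\cal D}$ by $C^{p+1}/(p!)^2$. Since $\x\cdot L$ is of first order, Cauchy's inequality on $p$ nested discs gives $|(\x\cdot L)^pf|\leq C^{p+1}p!$ on compact sets. So (\ref{gen}) converges locally uniformly.

Next insert (\ref{gen}) in (\ref{Weyl}). The coefficient of each power of $s$ is a differential operator of finite order acting on $f$, polynomial in $\x$. For $\x=(0,0,r)$ and $f=\ve_j$ we have $u=r(j-\fr n2)$, so $\Q_+=e^{-rs}M_{j+1}(2rs)$ and $\Q_-=e^{-rs}M_j(2rs)$. Then (\ref{gen}) equals (\ref{vj}). These operators therefore annihilate every power of $\xi$, and vanish on the axis. Conjugation by $U$ shows that they vanish for all real $\x$, and hence for all complex $\x$.

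Finally, let $\vv=s^S\sum_p\vv^{(p)}s^p$ be any solution. Then $(S+p-J\cdot\sg)\vv^{(p)}=\x\cdot\sg\,\vv^{(p-1)}$. The identity $(J\cdot\sg)^2=S(S+1)-J\cdot\sg$ gives
\[
(S+p+1+J\cdot\sg)(S+p-J\cdot\sg)=p(p+n),
\]
so $\vv$ is determined by $\vv^{(0)}$. Write $\vv^{(0)}=X^{-1}\alpha\,\up+Y^{-1}\beta\,\dn$. The equation for $p=0$ reads $Y\pr_Y\alpha=X\pr_X\beta$. It says that $\vv^{(0)}=\iota f$ with $f=(\alpha+\beta)/n$. As $\iota$ is injective, the statement follows.

\section{The Inner Product}

From now on $S>-\fr12$ is real and $0<s\leq1$. Let $V$ be the span of the $e_k$ with $k=0,1,2,\dots$. If $n$ is an integer, then $e_0,\dots,e_{n-1}$ span the usual finite representation. In that case $V$ denotes the quotient by it, with basis $e_k$, $k\geq n$. For $S=0$ these are the negative powers of $\xi$ used in \cite{DI3,DI4}. At the point $\x$ we work in $U(V\otimes{\mathbb C}^2)$.

The Nahm transform requires the $J_i$ to be Hermitian. {\it No positive inner product on $V$ has this property.} Indeed, it would give $\|J_3e_k\|^2\leq S(S+1)\|e_k\|^2$, whereas the eigenvalues $k-S$ are unbounded. In particular the product on the unit circle is not suitable.

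Once positivity is dropped, the product is unique up to a real factor; it is the Shapovalov form. The $e_k$ must be orthogonal, and $J_+^\dagger=J_-$ fixes their norms:
\be
(e_k,e_l)=\nu_k\,\delta_{kl},\qquad (n-j)\,\nu_j=j\,\nu_{j-1}\equiv\kappa_j, \label{form}
\ee
with $\kappa_0=n\nu_0$ when $n$ is not an integer. All $\nu_k$ are non-zero, and their signs alternate for $k>n$. We take $\up,\dn$ orthonormal and carry the product to the point $\x$ by $U$.

On the axis, the Weyl equation preserves the eigenspaces of $K_3$, which have dimension at most two. Its exponents at $s=0$ are $S$ and $-S-1$, and only the first gives square integrable components. Thus the normalizable solutions are spanned by the $\vv_j$ with
\be
j=0,1,2,\dots\quad(n\notin{\mathbb Z}),\qquad\qquad j=b,b+1,\dots\quad(n\in{\mathbb Z}). \label{range}
\ee
In the second case the one-dimensional eigenspace spanned by $e_n\dn$ carries only the exponent $-S-1$.

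All the integrands we need are total derivatives, as Panagopoulos observed for matrix data \cite{Pan}. Let the Kummer functions have argument $t=2rs$. From (\ref{mon}),
\[
K_+\vv_{j-1}=(b-j)\,s^Se^{-rs}\Big[\big((j-1)M_j+M_{j-1}\big)e_{j-1}\up+(n-j)M_{j-1}\,e_j\dn\Big].
\]
Using (\ref{form}), and differentiating with (\ref{K1}) and (\ref{K2}), one finds
\begin{align}
(\vv_j,\vv_j)&=\kappa_j\,s^{n-1}e^{-t}\big[jM_{j+1}^2+(n-j)M_j^2\big]\nonumber\\
&=\kappa_j\,\pr_s\big[s^ne^{-t}M_jM_{j+1}\big], \label{I1}\\
(\vv_j,K_+\vv_{j-1})&=(b-j)\kappa_j\,s^{n-1}e^{-t}\big[(j-1)M_jM_{j+1}+M_{j-1}M_{j+1}+(n-j)M_{j-1}M_j\big]\nonumber\\
&=(b-j)\,\kappa_j\,\pr_s\big[s^ne^{-t}M_{j-1}M_{j+1}\big], \label{I2}\\
s^ne^{-t}M_jM_{j+1}&=\pr_s\big[s^be^{-t}(M_jM_{j+1}'-M_j'M_{j+1})\big]. \label{I3}
\end{align}
In (\ref{I1}) and (\ref{I2}) the first form of (\ref{K1}) is applied to the factor with the lower index, and the second form to $M_{j+1}$.

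The total derivatives contribute nothing at $s=0$, since $n>0$. Moreover $M_j(2r)>0$ for $j\geq0$, because its series has non-negative terms. Therefore
\be
\hat\vv_j=\fr{e^{r}\,U\vv_j}{\sqrt{M_j(2r)M_{j+1}(2r)}}\qquad\text{satisfy}\qquad\int_0^1(\hat\vv_j,\hat\vv_l)\,ds=\kappa_j\,\delta_{jl}. \label{basis}
\ee
So, although the product is indefinite, the Gram matrix is non-degenerate at every radius.

\section{The Monopole Fields}

The Nahm formulas for the basis (\ref{basis}) are
\be
\Phi_{jl}=-\fr{i}{\kappa_j}\int_0^1(s-1)\,(\hat\vv_j,\hat\vv_l)\,ds,\qquad A_{jl}=\fr1{\kappa_j}\int_0^1(\hat\vv_j,d\hat\vv_l)\,ds. \label{fields}
\ee
Henceforth $t=2r$. We regard these matrices as operators on the span of the $\ve_j$, with $j$ in the range (\ref{range}); for integer $n$ this means that $\ve_n$ is set to zero. With $Q_j=M_j(t)$, define
\be
h_j=\Big(\ln\fr{Q_{j+1}}{Q_j}\Big)',\qquad w_j=\fr{\sqrt{Q_{j-1}Q_{j+1}}}{Q_j}, \label{hw}
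\ee
and the operators $h$ and $W_\pm=W_1\pm iW_2$ by
\[
h\,\ve_j=h_j\,\ve_j,\qquad W_+\ve_{j-1}=(b-j)\,w_j\,\ve_j,\qquad W_-\ve_j=j\,w_j\,\ve_{j-1}.
\]

Integration by parts in (\ref{I1}), followed by (\ref{I3}), gives $\Phi=ih$. The component $A_r$ vanishes, because the normalized radial solutions are real and have constant norm. By (\ref{U}), the angular components are given by the matrix elements of $K_i$. The matrix of $K_3$ is $L_3$, and that of $K_+$ is $W_+$ by (\ref{I2}). The matrix of $K_-$ is its adjoint, which is $W_-$ because $j\kappa_{j-1}=(b-j)\kappa_j$. Hence
\be
\Phi=ih,\qquad A=-iW_2\,d\theta-i(\cos\theta\,L_3-\sin\theta\,W_1)\,d\phi. \label{main}
\ee

{\it For every $S>-\fr12$ the fields (\ref{main}) satisfy the Bogomolny equation (\ref{Bog}).}

The matrices are tridiagonal, so all products below are finite sums. Since $[L_3,W_\pm]=\pm W_\pm$, the components in the orthonormal polar frame are
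\begin{align*}
B_r&=\fr{i}{r^2}\Big(L_3-\fr12[W_+,W_-]\Big),& B_\theta&=-\fr ir\,\pr_rW_1,& B_\phi&=-\fr ir\,\pr_rW_2,\\
D_r\Phi&=i\,\pr_rh,& D_\theta\Phi&=\fr1r\,[W_2,h],& D_\phi\Phi&=\fr1r\,[h,W_1].
\end{align*}
Thus (\ref{Bog}) is equivalent to
\be
[h,W_\pm]=\pm\pr_rW_\pm,\qquad t^2h'=[W_+,W_-]-2L_3. \label{rad0}
\ee
Put $d_j=j(b-j)(1-w_j^2)$, with $d_0=0$. As $2j-n=j(b-j)-(j+1)(b-j-1)$, these equations become
\be
2w_j'=(h_j-h_{j-1})\,w_j,\qquad t^2h_j'=d_{j+1}-d_j. \label{rad}
\ee
The first holds identically by (\ref{hw}). The second follows if $Q_0=1$ and the $Q_j$ obey the semi-infinite Toda chain
\be
t^2(\ln Q_j)''=j(b-j)\Big(1-\fr{Q_{j-1}Q_{j+1}}{Q_j^2}\Big). \label{Toda}
\ee
For $Q_j=M_j$, relation (\ref{K1}) and Kummer's equation $tM_j''+(b-t)M_j'=jM_j$ give
\begin{align*}
j(b-j)M_{j+1}M_{j-1}&=(tM_j'+jM_j)\big(tM_j'+(b-j-t)M_j\big)\\
&=j(b-j)M_j^2-t^2\big(M_jM_j''-M_j'^2\big).
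\end{align*}
This is (\ref{Toda}), and it holds for all complex $j$. The proof of (\ref{Bog}) is complete.

The singularity of (\ref{main}) on the axis is a gauge effect. Let $N=\hat\x\cdot L+\fr n2$, which has eigenvalue $j$ on $U\ve_j$, and define $\chi_j$ up to an additive constant by $\chi_j-\chi_{j-1}=1-w_j$. Then $[\chi,L_\pm]=\pm(L_\pm-W_\pm)$. On functions of degree $n$, formula (\ref{U}) holds with $L$ in place of $K$, so
\[
A-U^{-1}dU=[\chi,L_1]\,d\theta+\sin\theta\,[\chi,L_2]\,d\phi .
\]
Conjugating by $U$ gives the hedgehog form
\be
\Phi=i\,h_N,\qquad A_i=\fr1r\,[\chi_N,L_i]. \label{hedge}
\ee
These operators act on the span of the $U\ve_j$. They do not depend on the choice of polar axis or of branches, so there is no string, even for non-integer $n$.

At the origin the profiles $h_j$ and $w_j$ are analytic in $r$. More is true: {\it the Taylor expansions of (\ref{hedge}) at $r=0$ are series of homogeneous polynomials in $\x$, with coefficients polynomial in the $L_i$.} To see this, let $\Lambda=\ln\Q$, a power series in $u$ and $r^2$, and suppress its second argument. For $u=r(j-\fr n2)$,
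\[
\ln(Q_{j+1}/Q_j)=\Lambda(u+\tfrac r2)-\Lambda(u-\tfrac r2)=r\,G(u,r),
\]
where $G$ is even in $r$. So $h_j=\fr12(G+u\,\pr_uG+r\,\pr_rG)$ is a series in $u$ and $r^2$. Similarly, for $\tilde u=u-\fr r2$,
\[
\ln w_j=\tfrac12\big[\Lambda(\tilde u+r)+\Lambda(\tilde u-r)\big]-\Lambda(\tilde u),
\]
so that $1-w_j=r^2\omega(\tilde u,r)$ with $\omega$ even in $r$. The equation $\Xi(\tilde u+\fr r2)-\Xi(\tilde u-\fr r2)=r\omega$ reads $(\pr+\fr{r^2}{24}\pr^3+\cdots)\,\Xi=\omega$. It has a formal solution $\Xi$ that is even in $r$. Then $\chi_j=r\,\Xi(u)$ up to a term independent of $j$, and $A_i=[\Xi,L_i]$. Since $u=\x\cdot L$ and $r^2=\x\cdot\x$, the claim follows.

{\bf Remark:} For integer $n$ one may keep the finite representation instead of the quotient. The same formulas with $0\leq j\leq n$ then give the monopoles of \cite{WB,DI}, up to a rescaling and a constant shift of $\Phi$. For $n=1$ one finds the Prasad--Sommerfield profiles $h_0-h_1=\coth r-1/r$ and $w_1=r/\sinh r$.

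\section{Energy and Charge}

The formulas (\ref{hw}), with $Q_a=M_a$, make sense for a continuous index $a$. For real $a>0$ one has $M_a=\fr{\Gamma(b)}{\Gamma(a)}e^tt^{a-b}(1+O(t^{-1}))$ as $t\to\infty$. This expansion holds in a sector and so may be differentiated. Hence
\be
h_0=1-\fr nt+O(t^{-2}),\qquad h_a=\fr1t+O(t^{-2})\quad(a>0). \label{asy}
\ee
In Appendix B we prove the uniform bounds
\begin{align}
&|h_a|\leq\fr{C}{1+t},\qquad |t\,h_a'|\leq C&&({\rm Re}\,a\geq1,\ \ t>0), \label{E1}\\
&|h_a-h_{a-1}|\leq\fr{C_T}{|a|},\qquad |a(b-a)w_a^2|\leq C_T|a|^2&&({\rm Re}\,a\geq2,\ \ 0<t\leq T). \label{E2}
\end{align}

A first consequence is that {\it the fields (\ref{hedge}) are bounded operators, uniformly on ${\mathbb R}^3\setminus\{0\}$,} in the $\ell^2$ norm of the basis $U\ve_j/\sqrt{|\kappa_j|}$. For $\Phi$ this is immediate. The matrices $A_i$ are tridiagonal, with entries of modulus at most
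\[
\fr{\sqrt{|j(b-j)|}}{r}\;|1-w_j|\leq\fr{|d_j|}{r\sqrt{|j(b-j)|}},\qquad j\neq0,b .
\]
These are bounded because $|d_j|=t^2\,|\sum_{p<j}h_p'|\leq Cjt$.

For the rest of this section let $n$ be non-integer. By (\ref{asy}), the entries of $-i\Phi$ tend to $(1,0,0,\dots)$, so the symmetry breaking is minimal. The magnetic flux $\fr{i}{2\pi}\oint B_r\,dS=t^2h'$ tends entry by entry to
\be
{\rm diag}\,(n,-1,-1,\dots). \label{charge}
\ee
Thus {\it the magnetic charge is $n=2S+1$.}

The matrix $-D_i\Phi D_i\Phi$ is diagonal. Its entries are the values at $a=j$ of
\[
\E_a=(\pr_rh_a)^2+\fr{R_a+R_{a+1}}{2r^2},\qquad R_a=a(b-a)\,w_a^2\,(h_a-h_{a-1})^2,\qquad R_0=0 .
\]
In the finite case the energy density is the sum of the $b$ entries $\E_0,\dots,\E_n$. For $\mathfrak{gl}(\lambda)$ the trace is defined by continuation in the number of terms (see e.g.\ \cite{CPR}). We implement this by the fractional sum of M\"uller and Schleicher \cite{MS}:
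\be
\Tr f=\lim_{p\to\infty}\Tr_pf,\qquad \Tr_pf=\sum_{j=0}^{p-1}\big[f(j)-f(j+b)\big]+b\,f(p). \label{tr}
\ee
By Taylor's formula,
\be
\big|\Tr_{p+1}f-\Tr_pf\big|=\big|f(p)-f(p+b)+b\,(f(p+1)-f(p))\big|\leq C\sup_{[p,\,p+b]}|\pr_a^2f| . \label{inc}
\ee
If $f$ is holomorphic and bounded for ${\rm Re}\,a\geq2$, the right side is $O(p^{-2})$ by Cauchy's inequality. The limit then exists, and for integer $b$ it equals $f(0)+\dots+f(b-1)$.

{\it With this trace the energy is}
\be
E=\int\Tr\E\ d^3x=2\pi(2S+1), \label{energy}
\ee
{\it the integral being taken as the limit over large balls.}

Indeed, (\ref{rad}) holds for continuous index and gives
\[
\pr_r(r^2\pr_rh_a)=G_a-G_{a+1},\qquad G_a=a(b-a)\,w_a^2\,(h_a-h_{a-1}).
\]
Consequently
\be
r^2\E_a=\pr_r\big(r^2h_a\,\pr_rh_a\big)+Z_{a+1}-Z_a,\qquad Z_a=\tfrac12\,G_a\,(h_a+h_{a-1}), \label{div}
\ee
where $Z_0=Z_b=0$. Let $r\leq R$. By (\ref{E1}) and (\ref{E2}), $r^2\E_a$ is bounded and $Z_a=O(|a|)$ for ${\rm Re}\,a\geq2$, uniformly in $r$. So $\Tr_p(r^2\E)$ converges uniformly, while
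\[
\Tr_p(Z_{a+1}-Z_a)=Z_p-Z_{p+b}+b\,(Z_{p+1}-Z_p)=O(p^{-1}).
\]
Integrating (\ref{div}), applying $\Tr_p$ and letting $p\to\infty$, we obtain
\[
\int_{r\leq R}\Tr\E\ d^3x=2\pi\,\Tr\big(t^2h_ah_a'\big)\Big|_{t=2R}.
\]
By (\ref{E1}), $t^2h_ah_a'$ is bounded on ${\rm Re}\,a\geq1$, uniformly in $t$. The increments (\ref{inc}) are therefore $O(p^{-2})$ uniformly in $t$, and the limit $t\to\infty$ may be taken term by term. By (\ref{asy}) this limit is $n$ at $a=0$ and zero for real $a\geq1$. This proves (\ref{energy}).

\section{Arbitrary Masses}

The proof of (\ref{Bog}) used only the positivity of the $Q_j$, the condition $Q_0=1$ and the Toda chain (\ref{Toda}). This allows more general symmetry breaking. Choose masses $\mu_1>\dots>\mu_m>0$ and a non-integer $b>m$, and set
\be
Q_j(t)=\sum_\lambda\fr{s_\lambda(1^j)\,s_\lambda(\mu)}{[b]_\lambda}\;t^{|\lambda|},\qquad [b]_\lambda=\prod_i(b-i+1)_{\lambda_i}. \label{Qm}
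\ee
The sum runs over partitions and $s_\lambda$ is the Schur polynomial. Only partitions with at most $m$ rows contribute, so $Q_j\geq1$ for $t\geq0$. The series is the Kummer function ${}_1F_1(j;b;t\mu)$ of a Hermitian matrix argument, and it reduces to $M_j(t)$ for $m=\mu_1=1$. Such series are known to be Toda tau functions \cite{Orlov}; we derive the precise equation needed.

{\it The fields (\ref{hw}), (\ref{hedge}) built from (\ref{Qm}) solve the Bogomolny equation. They have Taylor expansions at the origin as in Section 4, and}
\be
h_j=\mu_{j+1}-\fr{n-2j}{t}+O(t^{-2})\quad(j<m),\qquad h_j=\fr mt+O(t^{-2})\quad(j\geq m). \label{asym}
\ee

Let $c_p$ be the complete symmetric polynomials in $\mu$, with $c_p=0$ for $p<0$. Put
\[
g(t)=\sum_p\fr{c_p\,t^{p+b-1}}{\Gamma(p+b)},\qquad H_j=\det\big(g^{(\alpha+\beta)}\big)_{\alpha,\beta=0}^{j-1},\qquad H_0=1 .
\]
The entries of $H_j$ can be written as
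\[
g^{(\alpha+\beta)}=\sum_{q\geq0}c_{q-j+1+\alpha}\;\fr{t^{q+b-j-\beta}}{\Gamma(q+b-j-\beta+1)} .
\]
Apply the Cauchy--Binet formula, labelling the chosen columns by $q_i=\lambda_i+j-i$. The first minor is $s_\lambda(\mu)$, by the Jacobi--Trudi identity. The second is of Vandermonde type and equals
\[
t^{|\lambda|+j(b-j)}\ \fr{\prod_{i<l}(q_l-q_i)}{\prod_{i=1}^j\Gamma(\lambda_i+b-i+1)} .
\]
Weyl's dimension formula for $s_\lambda(1^j)$ now gives
\[
H_j=\gamma_j\,t^{j(b-j)}\,Q_j,\qquad \gamma_j=(-1)^{j(j-1)/2}\prod_{i=1}^j\fr{(i-1)!}{\Gamma(b-i+1)} .
\]
Since $\gamma_{j+1}\gamma_{j-1}/\gamma_j^2=-j(b-j)$, Sylvester's identity $(\ln H_j)''=H_{j+1}H_{j-1}/H_j^2$ is exactly (\ref{Toda}).

For the behaviour at the origin, note that $s_\lambda(1^a)$ is a polynomial in $a$ of degree $|\lambda|$. Also $Q_a(t)=e^{t\sum\mu_i}Q_{b-a}(-t)$; this is Kummer's relation for matrix argument, a consequence of the Euler integral \cite[Ch.~XV]{FK}. Hence $e^{-r\sum\mu_i}Q_{b/2+u/r}(2r)$ is a series in $u$ and $r^2$. This is the only property of $\Q$ used in Section 4.

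For the behaviour at infinity we use the determinant formula of \cite{Khatri,GR},
\[
Q_j=\fr{\det\big[\mu_p^{m-q}\,M(j-q+1,\,b-q+1,\,\mu_pt)\big]_{p,q=1}^m}{\prod_{p<q}(\mu_p-\mu_q)} .
\]
In a column with $q\leq j$ the entries are asymptotic to $C_q\,\mu_p^{m-q}(\mu_pt)^{j-b}e^{\mu_pt}$, with $C_q\neq0$. In a column with $q>j$ the Kummer function is a polynomial of degree $q-j-1$ with constant term one. Triangular column operations therefore replace these columns by $\mu_p^{m-q}$. Let $l=\min(j,m)$ and expand along the first $l$ columns. The rows $1,\dots,l$ dominate, and their coefficient is a product of non-zero Vandermonde determinants. Thus
\[
\ln Q_j=(\mu_1+\dots+\mu_l)\,t-l\,(b-j)\ln t+{\rm const}+O(t^{-1})
\]
in a sector around the positive axis. Differentiation gives (\ref{asym}).

\section{Discussion}

We have shown that the non-compact Weyl equation produces solutions of the ordinary Bogomolny equation of infinite rank. Their fields are explicit, and for non-integer $2S$ so are their charge and energy. The construction also extends to masses $\mu_1,\dots,\mu_m$ with charges $n,n-2,\dots,n-2m+2$. We close with some comments on its scope.

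$\bullet$ The fields are anti-Hermitian for an indefinite form, so the gauge algebra is non-compact. By Section 3, indefiniteness is forced by these Nahm data. It is also the reason why the usual quantization of charge does not apply. The energy (\ref{energy}) refers to the trace (\ref{tr}), and we do not claim that its density is positive.

$\bullet$ The space on which the fields act depends on the direction $\hat\x$. Regularity at the origin means the Taylor expansion of Section 4 together with, for $m=1$, the uniform bound of Section 5. We do not claim that the fields extend smoothly through $\x=0$ as operators on one fixed Hilbert space.

$\bullet$ The solutions with $m>1$ were obtained directly from the Toda chain. Their Nahm data and their energy remain to be found.

\appendix
\section{The Spin Zero Case}

Here $n=1$, $b=2$ and $j\geq2$. The product (\ref{form}) is $(\xi^{-k},\xi^{-k})=(-1)^{k-1}k$ for $k\geq1$. By (\ref{K2}), $M_j=e^tM(2-j,2,-t)$ is $e^t$ times a Laguerre polynomial. Hence $h_j$ and $w_j^2$ are rational, for example
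\[
h_2=\fr1{t+2},\qquad w_3^2=\fr{2\,(t^2+6t+6)}{3\,(t+2)^2},\qquad t^2h_2'=d_3=-\fr{t^2}{(t+2)^2}.
\]
The range of $s$ in \cite{DI3,DI4} is $(-\infty,1]$. For $r>0$ the brackets differentiated in (\ref{I1})--(\ref{I3}) vanish at $s=-\infty$ as well as at $s=0$, so that range gives the same fields.

The choice of inner product, on the other hand, matters. With the circle product and $\tau=2rs$, the squared norms of $\vv_2$ and $\vv_3$ are
\begin{align*}
e^\tau\big[(2+\tau)^2+1\big]&=\pr_\tau(e^\tau p_2),& p_2&=\tau^2+2\tau+3,\\
e^\tau\big[(3+3\tau+\tfrac12\tau^2)^2+(2+\tau)^2\big]&=\tfrac14\,\pr_\tau(e^\tau p_3),& p_3&=\tau^4+8\tau^3+28\tau^2+32\tau+20 .
\end{align*}
Up to a constant shift, the Higgs field proposed in \cite{DI3} is $i\,{\rm diag}(\tilde h_2,\tilde h_3,\dots)$. Its first two entries are the rational functions
\[
\tilde h_j=\fr{1}{t\,e^tp_j(t)}\int_{-\infty}^te^\tau p_j(\tau)\,d\tau\quad(j=2,3),\qquad\text{so that}\quad \tilde h_2=\fr1t-\fr{2}{p_2(t)} .
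\]

{\it No spherically symmetric connection solves (\ref{Bog}) with this Higgs field, on any interval of radii.} By such a connection we mean one of the form (\ref{main}), with arbitrary complex $W_\pm(r)$ that raise and lower $j$ by one.

Suppose that one exists, and put $\rho=(W_-W_+)_{22}$. Equations (\ref{rad0}) give
\[
\rho={\rm const}-t^2\tilde h_2'={\rm const}-\fr{4t^2(t+1)}{p_2^2},\qquad \fr{\rho'}{\rho}=\tilde h_3-\tilde h_2 .
\]
The second relation is an identity between rational functions. At the zero $t_0=-1+i\sqrt2$ of $p_2$ the function $\rho$ has a double pole, so the left side has residue $-2$. Since $p_3=(t^2+6t+13)\,p_2-12t-19$, the function $\tilde h_3$ is regular at $t_0$. The right side therefore has residue $2/p_2'(t_0)=-i/\sqrt2$, a contradiction. The same argument excludes the opposite sign in (\ref{Bog}).

\section{Uniform Estimates}

We prove (\ref{E1}) and (\ref{E2}). Put $y_a=M_a'/M_a$, so that $h_a=y_{a+1}-y_a$. Kummer's equation gives
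\be
t\,y_a'=a-t\,y_a(y_a-1)-b\,y_a,\qquad t\,h_a'=1-h_a\big[t\,(y_{a+1}+y_a-1)+b\big]. \label{Ric}
\ee

First, for real $a>0$,
\be
0<y_a<\beta\equiv1+\sqrt{a/t}. \label{bar}
\ee
This holds for small $t$. At a first point with $y_a=\beta$ one would have $y_a'\geq\beta'$. But (\ref{Ric}) gives there $t\,y_a'=-\sqrt{at}-b\beta<-\fr12\sqrt{a/t}=t\beta'$, since $b>1$.

Next, for complex $a$, (\ref{K2}) implies
\[
t^be^{-t}M_a'\,\overline{M_a}=\int_0^t\big(\tau^b|M_a'|^2+a\,\tau^{b-1}|M_a|^2\big)\,e^{-\tau}d\tau .
\]
For fixed $t>0$, the zeros of $M_a(t)$ in $a$ are therefore real and negative, and ${\rm Im}\,y_a$ has the sign of ${\rm Im}\,a$. A real meromorphic function with this property is the sum of a linear function and a partial fraction series with negative residues \cite[Ch.~VII]{Levin}. Since $y_0=0$, and $y_a=o(a)$ by (\ref{bar}), we get
\[
y_a=\sum_p\fr{k_p\,a}{\lambda_p\,(a+\lambda_p)},\qquad h_a=\sum_p\fr{k_p}{(a+\lambda_p)(a+1+\lambda_p)},
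\]
with $k_p,\lambda_p>0$ depending on $t$. For real $a\geq1$ it follows that $0<h_a\leq\min(h_1,\,y_a/a)$. For ${\rm Re}\,a\geq1$ we have $|a+\lambda|\geq(|a|+\lambda)/\sqrt2$, and hence
\[
|y_a|\leq\sqrt2\,y_{|a|},\qquad |h_a|\leq2\,h_{|a|},\qquad |h_a-h_{a-1}|\leq\fr{4\,h_{|a|}}{|a-1|} .
\]
By (\ref{asy}), $h_1\leq C/(1+t)$. This proves the first bounds in (\ref{E1}) and (\ref{E2}).

For real $a\geq1$, (\ref{bar}) gives $t\,h_ay_a\leq2t\,h_1$ if $a\leq t$, and $t\,h_ay_a\leq t\,y_a^2/a\leq4$ if $a\geq t$. Thus $t\,|h_ay_a|$ is bounded on ${\rm Re}\,a\geq1$, uniformly in $t$. The second equation in (\ref{Ric}) then yields $|t\,h_a'|\leq C$.

Finally, (\ref{Toda}) reads $a(b-a)w_a^2=a(b-a)-t^2y_a'$. By (\ref{Ric}) and (\ref{bar}), $t^2y_a'=O(|a|)$ uniformly for $t\leq T$. This gives the second bound in (\ref{E2}).

\end{document}
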